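\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sD}{\mathsf D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mcl}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\crit}{{\mathrm{crit}}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\across}{across}
\DeclareMathOperator{\around}{around}
\DeclareMathOperator{\Var}{Var}
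\DeclareMathOperator{\Cov}{Cov}

\title{Conformal covariance and rigidity of the\\ Liouville quantum gravity metric for all $\xi>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $\xi>0$, the Liouville quantum gravity (LQG) metric is a distance function $D_h$ associated with a Gaussian free field $h$. We construct a version of this metric on a class of distributions which almost surely contains $h$ and is closed under restriction, addition of continuous functions, and the coordinate change $h\mapsto h\circ\phi+Q\log|\phi'|$. On this class, the coordinate change formula for the metric holds for every field and every conformal or anticonformal map $\phi$, with no exceptional set. This applies in the subcritical, critical and supercritical phases. Covariance under all conformal maps at once was previously known only in the subcritical phase, and in the supercritical phase covariance under a single non-affine map was open. We also prove the converse in all three phases: every isometry between two of these metric spaces is conformal or anticonformal, and the two fields are related by the corresponding coordinate change.
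\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\xi>0$ and let $h$ be a Gaussian free field (GFF) on an open set $U\subset\C$. The \emph{Liouville quantum gravity (LQG) metric} $D_h$ is the distance function in which a path $P$ formally has length $\int e^{\xi h(P(t))}|P'(t)|\,dt$. It is obtained by mollifying $h$, which gives \emph{Liouville first passage percolation} (LFPP), and taking a renormalized limit. The limit comes with a scaling exponent $Q=Q(\xi)>0$, and there are three phases, separated by the value $\xi_\crit$ at which $Q=2$. In the \emph{subcritical} phase $\xi<\xi_\crit$ one has $Q=2/\gamma+\gamma/2$ with $\gamma\in(0,2)$, and the metric was constructed in~\cite{dddf,gm-unique}. Ding and Gwynne~\cite{dg-unique}, building on~\cite{pfeffer}, constructed it for all $\xi>0$. It induces the Euclidean topology when $\xi\le\xi_\crit$~\cite{dddf,dg-crit}. In the \emph{supercritical} phase $\xi>\xi_\crit$ it is only lower semicontinuous, and there is a dense set of \emph{singular points}, each at infinite distance from all other points.

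Following Duplantier and Sheffield~\cite{ds}, two pairs $(U,h)$ and $(\wt U,\wt h)$ describe the same \emph{LQG surface} if there is a conformal map $\phi:U\to\wt U$ such that $h$ is equal to
\begin{equation}\label{eqn-pullback}
\phi^*\wt h:=\wt h\circ\phi+Q\log|\phi'| .
\end{equation}
This paper concerns two questions. Does the LQG surface determine the metric space? Does the metric space determine the LQG surface?

For $\gamma\in(0,2)$, Gwynne and Miller~\cite{gm-coord} proved that each fixed conformal map $\phi$ is a.s.\ an isometry from $D_{\phi^*\wt h}$ to $D_{\wt h}$. Their exceptional event depends on $\phi$. Devlin~\cite{devlin-coord} removed this dependence, as Sheffield and Wang~\cite{sw} had done for the LQG area measure. His proof uses the a.s.\ locally uniform convergence of LFPP~\cite{devlin-as}, and is limited to $\xi<\xi_\crit$. For $\xi\ge\xi_\crit$, covariance under affine maps is proved in~\cite{dg-unique}, and covariance under a fixed conformal map is stated as an expectation in~\cite[Section 1.3]{dg-unique} and~\cite[Section 1.1]{pfeffer}. The critical metric has since been studied in~\cite{kavvadias,openai}, and the latter work equips the critical quantum sphere with it. We therefore claim no priority for the case of one fixed map at $\xi=\xi_\crit$.

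Concerning the second question, the metric is known to a.s.\ determine the conformal structure, up to reflection, in the subcritical phase. For $\gamma=\sqrt{8/3}$ this is due to Miller and Sheffield~\cite{ms3}, with other proofs in~\cite{gms,mt}. For $\gamma\in(0,2)$ it was proved by Gwynne and Sung~\cite{gs}, who recover the area measure from the metric and then apply~\cite{afs}. We know of no such result for $\xi\ge\xi_\crit$. In the supercritical phase there is no area measure to recover.

We answer both questions affirmatively for every $\xi>0$. Both answers are deterministic statements about a class of distributions, so the conformal maps and isometries may depend on the fields in any way, and the two fields may be coupled in any way. The only input about the metric is Theorem~\ref{thm-input} below. In particular we do not use LFPP, and unlike~\cite{devlin-coord} we prove nothing about its convergence.

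\subsection{Main results}

Metrics are allowed to take the value $\infty$. A \emph{path} is a map from a compact interval to $\C$ which is continuous for the Euclidean topology. For a metric $D$ on $U$, the length $\len(P;D)$ is the supremum of $\sum_iD(P(t_{i-1}),P(t_i))$ over partitions. The \emph{internal metric} $D(z,w;V)$ is the infimum of the lengths of paths from $z$ to $w$ in $V$, and $D$ is a \emph{length metric} if $D=D(\cdot,\cdot;U)$. For continuous $f$, we define $(e^{\xi f}\cdot D)(z,w)$ as the infimum, over paths of finite length from $z$ to $w$, of the integral of $e^{\xi f}$ with respect to $D$-length. Lower semicontinuity (lsc) always refers to the Euclidean topology.

A \emph{coordinate change} is a homeomorphism between open subsets of $\C$ which is holomorphic or antiholomorphic on each component. We write $|\phi'|$ for its local scale factor and use~\eqref{eqn-pullback} in both cases. A \emph{similarity} is a map $w\mapsto aw+b$ or $w\mapsto a\ol w+b$ with $a\ne0$. We normalize the whole-plane GFF to have average zero on the unit circle. A random element of the space of distributions $\mcl D'(U)$ is a \emph{GFF plus a continuous function} if it can be coupled with a whole-plane GFF so that their difference is a continuous function on $U$. By the Markov property this includes the zero-boundary GFF.

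We start from the whole-plane metric, which we denote by $\sD$ to distinguish it from the version we will construct.

\begin{thm}[\cite{dg-unique,pfeffer}]\label{thm-input}
For each $\xi>0$ there is a measurable map $h\mapsto\sD_h$ from $\mcl D'(\C)$ to the lsc metrics on $\C$ such that I--IV hold when $h$ is a GFF plus a continuous function on $\C$, and V holds when $h$ is a whole-plane GFF.
\begin{enumerate}[I.]
\item Almost surely $\sD_h$ is a length metric.
\item For each fixed open $O$, the metric $\sD_h(\cdot,\cdot;O)$ is a.s.\ a measurable function of $h|_O$.
\item Almost surely $\sD_{h+f}=e^{\xi f}\cdot\sD_h$ for all continuous $f$.
\item For each fixed similarity $T$, a.s.\ $\sD_{T^*h}(z,w)=\sD_h(Tz,Tw)$ for all $z,w$.
\item If $O$ is open and connected and $K_1,K_2\subset O$ are disjoint compact connected sets, neither a single point, then $\log\sD_h(K_1,K_2;O)$ has finite moments of all orders.
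\end{enumerate}
\end{thm}

Properties I--IV are~\cite[Theorem 1.8 and Proposition 1.9]{dg-unique}; the proof of that proposition, which treats rotations, applies without change to reflections. The fact that Euclidean paths suffice in I, and property V, follow from~\cite[Propositions 1.10 and 1.8]{pfeffer}. If $h=g|_U+f$ with $g$ a whole-plane GFF and $f$ continuous, then the \emph{LQG metric of $h$} is by definition $e^{\xi f}\cdot\sD_g(\cdot,\cdot;U)$.

\begin{thm}\label{thm-coord}
Let $\xi>0$. For each open $U\subset\C$ there are a set $\mcl R(U)\subset\mcl D'(U)$ and lsc length metrics $D_h$ on $U$, indexed by $h\in\mcl R(U)$, with the following property. If $h$ is a GFF plus a continuous function on $U$, then a.s.\ $h\in\mcl R(U)$ and $D_h$ is the LQG metric of $h$. Moreover, the following hold for \emph{every} $h\in\mcl R(U)$.
\begin{enumerate}[(a)]
\item For every open $V\subset U$, we have $h|_V\in\mcl R(V)$ and $D_{h|_V}=D_h(\cdot,\cdot;V)$.
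\item For every continuous $f:U\to\mathbb R$, we have $h+f\in\mcl R(U)$ and $D_{h+f}=e^{\xi f}\cdot D_h$.
\item For every coordinate change $\phi:V\to U$, we have $\phi^*h\in\mcl R(V)$ and
\begin{equation}\label{eqn-coord}
D_{\phi^*h}(z,w)=D_h(\phi(z),\phi(w)),\qquad\forall z,w\in V.
\end{equation}
\item If $\xi\le\xi_\crit$, then $D_h$ induces the Euclidean topology.
\end{enumerate}
The set $\mcl R(U)$ is analytic, and $(h,z,w)\mapsto D_h(z,w)$ is the restriction of a Borel function on $\mcl D'(U)\times U\times U$.
\end{thm}

Theorem~\ref{thm-coord} contains the main theorems of~\cite{gm-coord,devlin-coord} and confirms the formula expected in~\cite{dg-unique,pfeffer}. For the converse, let $X_h$ be the set of non-singular points of $D_h$, that is, the points $z$ with $D_h(z,w)<\infty$ for some $w\neq z$.

\begin{thm}\label{thm-rigid}
Let $\xi>0$, let $U,\wt U\subset\C$ be open and connected, and let $h\in\mcl R(U)$ and $\wt h\in\mcl R(\wt U)$.
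\begin{enumerate}[(a)]
\item A homeomorphism $\phi:U\to\wt U$ is an isometry from $D_h$ to $D_{\wt h}$ if and only if it is conformal or anticonformal and $h=\phi^*\wt h$.
\item Every bijective isometry $(X_h,D_h)\to(X_{\wt h},D_{\wt h})$ extends to a conformal or anticonformal map $\phi:V\to\wt V$, where $X_h\subset V\subset U$ and $X_{\wt h}\subset\wt V\subset\wt U$ are open, and $h|_V=\phi^*\wt h$.
\end{enumerate}
\end{thm}

If $\xi\le\xi_\crit$ then $X_h=U$, so two LQG surfaces are isometric exactly when they are equivalent up to reflection. For $\xi>\xi_\crit$ one cannot always take $V=U$ in (b), since deleting a singular point from $U$ does not change $(X_h,D_h)$.

\subsection{Outline}

In \textbf{Section~\ref{sec-typical}} we define a full-measure set of whole-plane fields, which we call typical. All of the probability in the paper is in this section. The main observation is the following. The metric in an annulus is a measurable function of the field there, so by Lusin's theorem it is a \emph{continuous} function of the field on a compact set $\mcl K$ of probability close to one. By a union bound, a typical field, rescaled near any point and with any rotation and dilation, lies in $\mcl K$ at more than half of the scales. The probability required of $\mcl K$ is universal, so we never need to know the modulus of continuity.

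In \textbf{Section~\ref{sec-coord}} we prove Theorem~\ref{thm-coord}. Suppose two typical fields are related by a conformal map. Near each point there are scales at which both rescaled fields lie in $\mcl K$. At those scales the fields are close, and hence so are the metrics. As in~\cite{gm-coord}, we first deduce bi-Lipschitz equivalence, by the chaining of circuits introduced in~\cite{gm-local}. In place of the improvement of the Lipschitz constant used in~\cite{gm-coord,devlin-coord}, we then differentiate one length with respect to the other along a path. The class $\mcl R(U)$ consists of the distributions which are locally a coordinate change of a typical field plus a continuous function.

In \textbf{Section~\ref{sec-rigid}} we prove Theorem~\ref{thm-rigid}. We show that an isometry is quasiconformal and then examine its derivative at a Lebesgue-typical point. This two-step plan was used for the Brownian sphere by Miller and Tian~\cite{mt}. Here the metric may be discontinuous, and there is no a priori relation between the Euclidean scales on the two sides. We match the scales by counting nested circuits.

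\subsection{Basic notation}\label{sec-notation}

We write $B_r(z)$ for the open Euclidean disc, $\A_{r,s}(z)=B_s(z)\setminus\ol{B_r(z)}$, $\A_{r,s}=\A_{r,s}(0)$ and $\A=\A_{1,8}$. A disc or annulus is \emph{rational} if its center and radii are. A \emph{circuit} is a Jordan curve, and it \emph{surrounds} the points of its inside. A circuit \emph{around} an annulus lies in the annulus and surrounds its hole. Two Jordan domains which intersect and have disjoint boundaries are nested. Consequently:
\begin{equation}\label{eqn-chain}
\parbox{0.82\textwidth}{If finitely many Jordan domains have connected union, then the boundaries of those which are maximal under inclusion have connected union.}
\end{equation}

We use some elementary properties of an lsc metric $D$. Disjoint compact sets are at positive distance. Length is lsc under uniform convergence of paths. A path of finite length has $D$-Cauchy one-sided limits at each time, so by lower semicontinuity it is $D$-continuous, and it can be parameterized by length. It follows that replacing $D$ by $D\wedge c$, for $c>0$, does not change lengths.

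For $g\in\mcl D'(\C)$ we write $L_g(P)=\len(P;\sD_g)$. For continuous $f$, let $L_g^f(P)$ be the integral of $e^{\xi f}$ along $P$ with respect to $\sD_g$-length, with $L_g^f(P)=\infty$ if $L_g(P)=\infty$. For an annulus $\mcl A$, let $\across_g(\mcl A)$ be the $\sD_g$-distance between its boundary circles and let $\around_g(\mcl A)$ be the infimal length of a circuit around it. Infima of lengths over Borel sets of paths are universally measurable, which suffices for our purposes. From now on $\xi$ is fixed, and constants may depend on it.

\section{Typical fields at small scales}\label{sec-typical}

In this section $h$ is a whole-plane GFF. We establish the almost sure properties of $h$ which will be used later. Only Lemmas~\ref{lem-good} and~\ref{lem-compact} are needed for Theorem~\ref{thm-coord}.

By V, thin rectangles a.s.\ have crossings of finite length. Joining finitely many such crossings and extracting a Jordan curve shows that a.s.\ $\around_h(\mcl A)<\infty$ for every annulus $\mcl A$.

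Fix a smooth function $\psi$ with compact support in $\A$ and integral one. For $g\in H^{-1}_{\mathrm{loc}}(\C)$ and a similarity $T$, put
\[
g^T:=\big(g\circ T-(g\circ T,\psi)\big)\big|_\A\in H^{-1}(\A),\qquad \fc_g(T):=|T'|^{\xi Q}e^{\xi(g\circ T,\psi)} .
\]
The \emph{signature} $\fm_g(T)\in[0,\infty]^\N$ is the list of the following numbers, each divided by $\fc_g(T)$:
\begin{itemize}
\item $\across_g(T\mcl A)$ and $\around_g(T\mcl A)$, for rational annuli $\mcl A$ with closure in $\A$;
\item $\sD_g(TB,TB';T\A)$, for closed rational discs $B,B'\subset\A$.
\end{itemize}
The corresponding entries of $\fm\in[0,\infty]^\N$ are denoted by $\fm(\across\mcl A)$, $\fm(\around\mcl A)$ and $\fm(B,B')$. The law of $h$ modulo additive constants is invariant under similarities. By II--IV, there are therefore a probability measure $\mu$ on $H^{-1}(\A)$ and a Borel map $F:H^{-1}(\A)\to[0,\infty]^\N$ such that, for each fixed $T$,
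\begin{equation}\label{eqn-F}
h^T\text{ has law }\mu\qquad\text{and}\qquad\fm_h(T)=F(h^T)\text{ a.s.}
\end{equation}

\subsection{A decoupling inequality}

The next lemma takes the place of the usual near-independence across concentric annuli~\cite[Lemma 3.1]{gm-local}. We will also need it for sets which are not concentric.

\begin{lem}\label{lem-decouple}
There is a universal $q\ge1$ with the following property. Let each of $O_1,\dots,O_n$ be a disc or the image of $\A$ under a similarity, and suppose no point lies in more than $1000$ of them. Let $X_i\ge0$ be bounded and a.s.\ determined by $h|_{O_i}$ modulo additive constants. Then $\E\prod_iX_i\le\prod_i\E[X_i^q]^{1/q}$.
\end{lem}
\begin{proof}
Write $\|u\|_\nabla^2=\frac1{2\pi}\int_\C|\nabla u|^2$. A test function $f$ of mean zero satisfies $\Var(h,f)^{1/2}=\sup\{\int fu:\|u\|_\nabla\le1\}$. Let $f_i$ be such a function supported in $O_i$, and let $\|u\|_\nabla\le1$. By the Poincar\'e inequality and Sobolev extension, there is $u_i$ equal to $u$ on $O_i$ with $\|u_i\|_\nabla^2\le\frac C{2\pi}\int_{O_i}|\nabla u|^2$. The constant $C$ is universal, since Dirichlet energy is invariant under similarities. Thus
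\[
\sum_i\int f_iu\le\sum_i\Var(h,f_i)^{1/2}\|u_i\|_\nabla\le\Big(1000C\sum_i\Var(h,f_i)\Big)^{1/2},
\]
so $\Var\sum_i(h,f_i)\le q\sum_i\Var(h,f_i)$ with $q=1000C$.

The inequality of Chen, Dafnis and Paouris~\cite[Theorem 1(i)]{cdp} states the following. If $(Z_1,\dots,Z_n)$ is a centered Gaussian vector, divided into blocks $Z_i$, whose covariance matrix is at most $q\operatorname{diag}(\Cov Z_1,\dots,\Cov Z_n)$, then $\E\prod_iF_i(Z_i)\le\prod_i\E[F_i(Z_i)^q]^{1/q}$ for measurable $F_i\ge0$. This proves the lemma when each $X_i$ depends on finitely many of the variables $(h,f_i)$. The general case follows by martingale convergence.
\end{proof}

In particular, if $E_1,\dots,E_n$ are events determined as in the lemma, each of probability at most $p$, then a union bound over subsets gives
\begin{equation}\label{eqn-count}
\Prob[\text{at least $\eta n$ of the $E_i$ occur}]\le2^np^{\eta n/q}.
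\end{equation}

\subsection{Good squares and a compact set of fields}

A \emph{square of generation $k$} is a set $8^{-k}([i,i+1)\times[j,j+1))$ with $i,j\in\mathbb Z$. Let $S_k(x)$ be the one which contains $x$. For a square $S$ with center $z$ and side $r$, put $T_S(w)=z+rw$. We call $S$ \emph{$A$-good} for $g$ if
\begin{equation}\label{eqn-good}
\around_g(T_S\A_{4,5})<A\min\{\across_g(T_S\A_{2,3}),\across_g(T_S\A_{6,7})\},
\end{equation}
and \emph{$A$-bad} otherwise. For a good square, $\sigma_S$ denotes a circuit around $T_S\A_{4,5}$ whose length is less than the right side of~\eqref{eqn-good}. If $x\in S$ then $|x-z|<r$, so
\begin{equation}\label{eqn-inclusions}
\sigma_S\subset\A_{3r,6r}(x)\qquad\text{and}\qquad T_S\A_{2,7}\subset\A_{r,8r}(x).
\end{equation}
Also $T_S\A\subset\A_{r/4,9r}(x)$, so no point lies in more than two of the annuli $T_{S_k(x)}\A$. By~\eqref{eqn-F}, the probability $p_A$ that $S$ is $A$-bad for $h$ does not depend on $S$, and $p_A\to0$ as $A\to\infty$.

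\begin{lem}\label{lem-good}
For each $\eta\in(0,1/2]$ there is $A(\eta)$ such that a.s., for every $x\in\C$,
\[
\limsup_{n\to\infty}\tfrac1n\#\{1\le k\le n:S_k(x)\text{ is $A(\eta)$-bad}\}\le\eta .
\]
\end{lem}
\begin{proof}
The squares $S_1(x),\dots,S_n(x)$ are determined by $S_n(x)$, and $O(n^264^n)$ squares of generation $n$ meet $B_n(0)$. Choose $A(\eta)$ with $2p_{A(\eta)}^{\eta/q}\le1/100$ and apply~\eqref{eqn-count} and the Borel--Cantelli lemma.
\end{proof}

Fix $A_0\ge A(1/2)$ such that $p_{A_0}^{1/q}\le64^{-10}$. Almost surely, $\fm=\fm_h(\mathrm{id})$ has the following properties.
\begin{enumerate}[(S1)]
\item All entries $\fm(\across\mcl A)$ and $\fm(\around\mcl A)$ lie in $(0,\infty)$.
\item $\fm(\across\A_{2+\delta,3-\delta})\to\fm(\across\A_{2,3})$ as $\delta\downarrow0$ through the rationals.
\item Every point of $\A$ lies in infinitely many squares $S$ for which~\eqref{eqn-good} holds with $A=A_0$ and with the entries of $\fm$ in place of the distances.
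\end{enumerate}
Indeed, (S2) follows from lower semicontinuity and (S3) from Lemma~\ref{lem-good}. These conditions define a coanalytic, hence universally measurable, set of sequences. Fix $p>0$ with $2\cdot8^{13}p^{1/(2q)}\le1/2$. By Lusin's theorem and inner regularity, we can fix a compact set $\mcl K\subset H^{-1}(\A)$ such that
\begin{equation}\label{eqn-K}
\mu(\mcl K)\ge1-p,\qquad F|_{\mcl K}\text{ is continuous},\qquad\text{each $\fm\in F(\mcl K)$ satisfies (S1)--(S3).}
\end{equation}
Let $\mcl T_n$ be the set of similarities whose coefficients $a,b$ lie in $8^{-3n}\mathbb Z[i]\cap B_n(0)$.

\begin{lem}\label{lem-compact}
Almost surely, the following holds for all large $n$ and all $T\in\mcl T_n$. For more than half of the integers $k\in(n,2n]$, the similarity $T_k=T(8^{-k}\,\cdot)$ satisfies $h^{T_k}\in\mcl K$ and $\fm_h(T_k)=F(h^{T_k})$.
\end{lem}
\begin{proof}
The identity in~\eqref{eqn-F} holds a.s.\ for all of the countably many similarities involved. For fixed $T$ the annuli $T_k\A$ are disjoint, so by~\eqref{eqn-count} the probability of failure is at most $2^np^{n/(2q)}$. Since $\#\mcl T_n\le8^{13n}$ for large $n$, the Borel--Cantelli lemma applies.
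\end{proof}

\subsection{Covering rays by good squares}

For $x\in\C$ and $\ell\ge1$, let $\Sigma_\ell(x)=\{y:8^{-\ell}\le|y-x|<8^{1-\ell}\}$. For each $y\in\Sigma_\ell(x)$, take the first $A_0$-good square among $S_{\ell+2}(y),S_{\ell+3}(y),\dots$, which exists by Lemma~\ref{lem-good}. Let $\mcl S_\ell(x)$ be the set of squares obtained in this way, and put
\[
Z_\ell(x):=\sum_{S\in\mcl S_\ell(x)}8^\ell\operatorname{side}(S).
\]
A ray from $x$ in a uniformly random direction meets $S\in\mcl S_\ell(x)$ with probability at most $8^\ell\operatorname{side}(S)$. So $Z_\ell(x)$ bounds the mean number of squares of $\mcl S_\ell(x)$ met by such a ray. The next lemma says that, at every point, a sparse set of scales contributes little to $\sum_\ell Z_\ell(x)$.

\begin{lem}\label{lem-rays}
There are deterministic numbers $M(\ep)$ such that a.s., for every $x\in\C$ and $\ep>0$,
\[
\limsup_{n\to\infty}\frac1n\sum_{\ell=1}^n(Z_\ell(x)-M(\ep))_+\le\ep .
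\]
\end{lem}
\begin{proof}
Let $N_{\ell,j}(x)$ be the number of squares of generation $\ell+j$ in $\mcl S_\ell(x)$. Then $Z_\ell=\sum_{j\ge2}8^{-j}N_{\ell,j}$ and $N_{\ell,j}\le C64^j$.

Let $j\ge4$ and $i=\lfloor j/4\rfloor$. Say that a square $S$ is \emph{$i$-deep} if it is the largest of $i$ nested $A_0$-bad squares of consecutive generations. By Lemma~\ref{lem-decouple}, this has probability at most $64^ip_{A_0}^{i/q}\le64^{-9i}$. The event is determined by the field in the disc $T_SB_8(0)$, modulo constants. A square counted by $N_{\ell,j}(x)$ has an $i$-deep ancestor of generation $\ell+j-i$, and each such ancestor accounts for at most $64^i\le8^{j/2}$ squares.

Fix $n$, $j$ and a point $x'$. Consider the pairs $(\ell,S)$ such that $1\le\ell\le n$ and $S$ is a square of generation $\ell+j-i$ which meets $\{y:8^{-\ell}/2\le|y-x'|\le9\cdot8^{-\ell}\}$. There are at most $Cn64^j$ such pairs. For a given $\ell$, the discs $T_SB_8(0)$ lie in $\A_{8^{-\ell}/4,\,10\cdot8^{-\ell}}(x')$ and cover each point at most $17^2$ times. Altogether they cover each point fewer than $1000$ times. If $W$ is the number of pairs for which $S$ is $i$-deep, then Lemma~\ref{lem-decouple} gives
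\[
\E e^W\le\big(1+e^q64^{-9i}\big)^{Cn64^j}\le e^n,\qquad\forall j\ge j_0,
\]
for a universal $j_0$. Hence $\Prob[W>10n+j]\le e^{-9n-j}$.

Sum this bound over $j\ge j_0$, over $n$, and over the centers $x'$ of the $O(n^264^n)$ squares of generation $n+1$ which meet $B_n(0)$. The sum is finite. Given $x$, take $x'$ to be the center of $S_{n+1}(x)$. We find that a.s., for all large $n$,
\[
\sum_{\ell=1}^nN_{\ell,j}(x)\le8^{j/2}(10n+j),\qquad\forall x\in B_n(0),\ \forall j\ge j_0 .
\]
Choose $J\ge j_0$ with $\sum_{j\ge J}8^{-j/2}(10+j)\le\ep$, and take $M(\ep)=C\sum_{j=2}^{J-1}8^j$.
\end{proof}

\subsection{Averages over scales}

A \emph{rectangle of aspect $a>0$} is a set $R=T([0,a]\times[0,1])$, with $T$ a similarity, together with its two \emph{ends} $T(\{0\}\times[0,1])$ and $T(\{a\}\times[0,1])$. It is rational if its vertices are. Let $H_g(R)$ be the infimal length of a path in $R$ joining the ends, and let $H^\perp_g(R)$ be the same quantity for the other two sides. Put $\rho_g(R)=H_g(R)/H_g^\perp(R)$. By III--V, $\rho_h(R)\in(0,\infty)$ a.s., and $G(a,t):=\Prob[\rho_h(R)>t]$ depends only on $a$ and $t$. We claim that
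\begin{equation}\label{eqn-G}
\lim_{a\to\infty}G(a,t)=1,\qquad\forall t>0 .
\end{equation}
Place $m=\lfloor a\rfloor$ rectangles $R_1,\dots,R_m$ of aspect $1$ end to end in $R$. Then $H_h(R)\ge\sum_jH_h(R_j)$ and $H_h^\perp(R)\le\min_jH_h^\perp(R_j)$, so $\rho_h(R)\ge\sum_j\rho_h(R_j)$. If this sum is at most $t$, then at least half of its terms are at most $2t/m$. By Markov's inequality this has probability at most $2\Prob[\rho_h(R_1)\le2t/m]\to0$.

For $T(w)=x+rw$, we also define
\[
Y_g(x,r):=\|g^T\|_{H^{-1}(\A)}+\sum_{\mcl A\in\{\A_{2,7},\A_{3,6},\A_{4,5}\}}\left|\log\frac{\across_g(T\mcl A)}{\fc_g(T)}\right| .
\]

\begin{lem}\label{lem-ergodic}
Almost surely, the following hold.
\begin{enumerate}[(i)]
\item For Lebesgue-a.e.\ $x$, each rational rectangle $R$ and each rational $t>0$, the set of $k\in\N$ with $\rho_h(x+8^{-k}R)>t$ has density $G(a,t)$, where $a$ is the aspect of $R$.
\item For each compact $K\subset\C$, we have $\sup_{n\in\N}\frac1n\int_K\int_0^nY_h(x,e^{-s})^2\,ds\,dx<\infty$.
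\end{enumerate}
\end{lem}
\begin{proof}
Fix $x$. The map $h\mapsto h(x+(\cdot-x)/8)$ preserves the law of $h$ modulo constants. It is mixing, because $h$ is Gaussian and $\Cov((h(x+r\,\cdot),f_1),(h,f_2))\to0$ as $r\to0$ for test functions $f_1,f_2$ of mean zero. So (i) follows from III, IV and the theorems of Birkhoff and Fubini.

The sequence $\int_k^{k+1}Y_h(x,e^{-s})^2\,ds$ is stationary, with a law which does not depend on $x$. It has finite second moments, by V and Fernique's theorem. By the maximal ergodic inequality, the supremum of its Ces\`aro averages has finite expectation. Integrating over $x\in K$ gives (ii).
\end{proof}

\begin{defn}\label{def-typical}
Fix a Borel set $\mcl G\subset H^{-1}_{\mathrm{loc}}(\C)$ with $\Prob[h\in\mcl G]=1$ such that each $g\in\mcl G$ has the following properties. The metric $\sD_g$ is a length metric, and it induces the Euclidean topology if $\xi\le\xi_\crit$. The conclusions of Lemma~\ref{lem-good} (for $\eta=1/2,1/3,\dots$) and of Lemmas~\ref{lem-compact}--\ref{lem-ergodic} hold for $g$. We call the elements of $\mcl G$ \emph{typical}.
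\end{defn}

\section{Proof of Theorem~\ref{thm-coord}}\label{sec-coord}

The rest of the paper is deterministic. Theorem~\ref{thm-coord} will follow from the next proposition, which says that the metrics of any two typical fields are consistent.

\begin{prop}\label{prop-consistent}
Let $g,\wt g$ be typical and let $\phi:V\to\wt V$ be a coordinate change. Suppose that $\phi^*\wt g=g+f$ on $V$, with $f$ continuous. Then $L_{\wt g}(\phi\circ P)=L_g^f(P)$ for every path $P$ in $V$.
\end{prop}

The hypothesis is symmetric, since $(\phi^{-1})^*g=\wt g-f\circ\phi^{-1}$ on $\wt V$. We first deduce the theorem, and prove the proposition in Sections~\ref{sec-blowup}--\ref{sec-equal}.

\subsection{Definition of the metric}

\begin{defn}\label{def-regular}
A \emph{chart} for $h\in\mcl D'(U)$ consists of an open set $V\subset U$, a coordinate change $\phi$ defined on $V$, a typical field $g$ and a continuous function $f$ on $V$ such that $h|_V=\phi^*g+f$. Let $\mcl R(U)$ be the set of $h$ for which $U$ is covered by charts.
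\end{defn}

For a path $P$ in a chart, set $L_h(P):=L_g^{f\circ\phi^{-1}}(\phi\circ P)$. On the overlap of two charts,
\[
(\phi_2\circ\phi_1^{-1})^*g_2=g_1+(f_1-f_2)\circ\phi_1^{-1}.
\]
Proposition~\ref{prop-consistent}, applied to all subpaths of $P$, shows that both charts give the same value of $L_h(P)$. We extend $L_h$ to all paths in $U$ by additivity, and define
\[
D_h(z,w):=\inf\{L_h(P):P\text{ is a path in $U$ from $z$ to $w$}\}.
\]
Thus $X_h$ is the set of points which lie on a non-constant path of finite length. We need the following facts, which are analogous to~\cite[Propositions 1.12 and 1.13]{pfeffer}.

\begin{lem}\label{lem-circuits}
Let $h\in\mcl R(U)$.
\begin{enumerate}[(i)]
\item Each point of $U$ is surrounded by arbitrarily small circuits of finite length. In particular $X_h$ is dense.
\item If $z\in X_h$ and $\ep>0$, there is a circuit $\sigma\subset B_\ep(z)$ surrounding $z$ with $L_h(\sigma)<\ep$ and $D_h(z,\sigma)<\ep$.
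\item If $O\subset U$ is open and connected, any two points of $X_h\cap O$ are joined by a path in $O$ of finite length.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii) we may work in a chart and assume that $h$ is typical. Lemma~\ref{lem-good} gives (i). For (ii), take a non-constant path of finite length from $z$. It crosses $T_S\A_{2,3}$ for all small $A_0$-good squares $S\ni z$, and these annuli are disjoint by~\eqref{eqn-inclusions}. So the distances across them are summable, and $L_h(\sigma_S)\to0$. The length of the path up to its first visit to $\sigma_S$ also tends to zero.

For (iii), fix non-constant paths of finite length in $O$ starting from the two points. Cover an arbitrary path in $O$ between the points by the insides of finitely many circuits from (i). Take these circuits so small that they lie in $O$ and that neither of the two fixed paths fits inside one of them. By~\eqref{eqn-chain}, the maximal circuits have a connected union, and this union meets both fixed paths.
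\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coord}, assuming Proposition~\ref{prop-consistent}]
\ \par
\step{Step 1: local comparison with a chart.} Fix $x\in U$, a chart $(V,\phi,g,f)$ containing $x$, and $\delta>0$. Choose discs $N'\Subset N\Subset V$ centered at $x$ with $|f-f(x)|\le\delta$ on $N$. Put $d(z,w)=e^{\xi f(x)}\sD_g(\phi(z),\phi(w))$ and $c=d(\ol{N'},\partial N)>0$. A path from $N'$ which leaves $N$ has $d$-length at least $c$ before doing so. Hence, for $z,w\in N'$,
\begin{equation}\label{eqn-local}
D_h(z,w)\ge e^{-\xi\delta}(d(z,w)\wedge c),\qquad\text{and}\qquad D_h(z,w)\le e^{\xi\delta}d(z,w)\text{ if }d(z,w)<c .
\end{equation}
Also $D_h(x,U\setminus N)>0$. It follows that $D_h$ is a metric, that $D_h$-convergence implies Euclidean convergence, and that (d) holds. Clearly $\len(P;D_h)\le L_h(P)$. By~\eqref{eqn-local}, $\len(P;D_h)\ge e^{-2\xi\delta}L_h(P)$ for paths in $N'$. Subdividing and letting $\delta\to0$ gives $\len(P;D_h)=L_h(P)$ for all paths. So $D_h$ is a length metric.

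\step{Step 2: lower semicontinuity.} Let $z_n\to z$ and $w_n\to w\ne z$, and let $P_n$ be paths from $z_n$ to $w_n$ of bounded length. The initial segments of the $P_n$ leave a fixed small disc about $z$. Lower semicontinuity of $\sD_g$ in a chart then shows that $z\in X_h$, and likewise $w\in X_h$. For small $\ep$, the circuits surrounding $z$ and $w$ given by Lemma~\ref{lem-circuits}(ii) meet $P_n$ for all large $n$. Therefore $D_h(z,w)\le\liminf_nL_h(P_n)+4\ep$.

\step{Step 3: the transformation rules.} Charts can be restricted to open subsets, shifted by continuous functions, and composed with coordinate changes. By the definition of $L_h$, these operations respectively restrict $L_h$, weight it by $e^{\xi f}$, and pull it back. This proves (a), (b) and (c). If $h=g|_U+f$ for a whole-plane GFF $g$, then a.s.\ $(U,\mathrm{id},g,f)$ is a chart, and $D_h=e^{\xi f}\cdot\sD_g(\cdot,\cdot;U)$.

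\step{Step 4: measurability.} Call a sequence of charts on rational discs covering $U$ an atlas. The pairs $(h,\mathbf a)$ such that $\mathbf a$ is an atlas for $h$ form a Borel subset of a standard Borel space. Its projection $\mcl R(U)$ is therefore analytic. The length $L_h(P)$ is a Borel function of $(h,\mathbf a,P)$. For compact $K\subset U$ and $t>0$, consider the paths $P:[0,1]\to K$ from $z$ to $w$ with $L_h(P|_{[s,s']})\le t(s'-s)$ for all $s<s'$. They form a compact set, by Step 2 and the Arzel\`a--Ascoli theorem. A Borel set with compact sections has Borel projection~\cite[Theorem 18.18]{kechris}, so $D_h(z,w)$ is a Borel function of $(h,\mathbf a,z,w)$. It does not depend on $\mathbf a$. Hence $\{D_h(z,w)<t\}$ and $\{D_h(z,w)\ge t\}$ are both analytic subsets of $\mcl R(U)\times U\times U$, and Lusin's separation theorem gives a Borel extension.
\end{proof}

\subsection{Comparison at small scales}\label{sec-blowup}

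We allow $f$ to be merely locally integrable in the next lemma, since this will be needed in Section~\ref{sec-fields}.

\begin{lem}\label{lem-blowup}
Let $g,\wt g$ be typical and let $\phi:V\to\wt V$ be a coordinate change. Suppose that $\phi^*\wt g=g+f$ on $V$, with $f\in L^1_{\mathrm{loc}}(V)$, and let $x$ be a Lebesgue point of $f$. There are similarities $T_n(w)=z_n+r_nw$ and $\wt T_n$, and a sequence $\fm\in F(\mcl K)$, such that:
\begin{enumerate}[(i)]
\item $r_n\to0$, $T_n^{-1}(x)\to0$, and $\chi_n:=\wt T_n^{-1}\circ\phi\circ T_n$ converges to the identity locally uniformly, together with all derivatives;
\item $\fm_g(T_n)\to\fm$ and $\fm_{\wt g}(\wt T_n)\to\fm$;
\item $\fc_{\wt g}(\wt T_n)/\fc_g(T_n)\to e^{\xi f(x)}$.
\end{enumerate}
\end{lem}
\begin{proof}
For large $n$, choose elements of $\mcl T_n$ whose coefficients are within $8^{-3n}$ of those of $w\mapsto x+w$ and $w\mapsto\phi(x)+d\phi(x)w$, respectively, the first of them being a translation. Apply Lemma~\ref{lem-compact} to $g$ with the first element and to $\wt g$ with the second. Each application gives more than half of the integers in $(n,2n]$, so some $k_n$ works for both. Let $T_n$ and $\wt T_n$ be the two elements precomposed with multiplication by $r_n=8^{-k_n}$. Since $8^{-3n}=o(r_n)$, we have (i).

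By compactness we may pass to a subsequence along which $g^{T_n}\to\omega\in\mcl K$ and $\wt g^{\wt T_n}\to\wt\omega\in\mcl K$. Put $c_n=(g\circ T_n,\psi)$ and $\wt c_n=(\wt g\circ\wt T_n,\psi)$. Composing the hypothesis with $T_n$ gives
\[
\wt g^{\wt T_n}\circ\chi_n-g^{T_n}=c_n-\wt c_n-Q\log|\phi'(x)|+f(x)+o(1)
\]
on compact subsets of $\A$, where the error tends to zero in $L^1$. By (i), the left side converges to $\wt\omega-\omega$ as a distribution. Hence $\wt\omega-\omega$ is constant. The constant is zero because $(\omega,\psi)=(\wt\omega,\psi)=0$. Thus $\wt c_n-c_n+Q\log|\phi'(x)|\to f(x)$, which is (iii). Since $F|_{\mcl K}$ is continuous, (ii) holds with $\fm=F(\omega)$.
\end{proof}

\subsection{Bi-Lipschitz equivalence}

\begin{lem}\label{lem-bilip}
In the setting of Proposition~\ref{prop-consistent}, for each compact $K\subset V$ there is $C$ such that $L_{\wt g}(\phi\circ P)\le CL_g(P)$ for every path $P$ in $K$.
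\end{lem}
\begin{proof}
By~\eqref{eqn-K}, the ratio $\fm(\around\A_{4,5})/\fm(\across\A_{2,3})$ is bounded on $F(\mcl K)$. Apply Lemma~\ref{lem-blowup} at $x\in K$, and pull back by $\phi$ a nearly shortest circuit around $\wt T_n\A_{4,5}$. We obtain a constant $C$, depending only on $\sup_Kf$, with the following property. Each $x\in K$ lies in arbitrarily small discs $B_r(z)$ for which there is a circuit $\sigma\subset B_{6r}(z)$ surrounding $\ol{B_{3r}(z)}$ and satisfying
\begin{equation}\label{eqn-around-across}
L_{\wt g}(\phi\circ\sigma)\le C\across_g(\A_{2r,3r}(z)).
\end{equation}

Let $P:[0,1]\to K$ have $P(0)\ne P(1)$, and let $\ep$ be small. Cover $K$ by finitely many such discs with $r<\ep$. Set $t_0=0$. Given $t_j$, choose a disc $B_{r_j}(z_j)$ of the cover which contains $P(t_j)$, let $\sigma_j$ be its circuit, and let $t_{j+1}$ be the first time after $t_j$ at which $P$ hits $\partial B_{3r_j}(z_j)$. By uniform continuity there is a first $J$ for which $t_{J+1}$ does not exist. Then $|P(t_J)-P(1)|\le6\ep$. For $j<J$, the segment $P|_{[t_j,t_{j+1}]}$ crosses $\A_{2r_j,3r_j}(z_j)$, so~\eqref{eqn-around-across} gives $\sum_{j<J}L_{\wt g}(\phi\circ\sigma_j)\le CL_g(P)$.

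The insides of the circuits $\sigma_j$, $j<J$, cover $P([0,t_J])$ and have connected union. By~\eqref{eqn-chain}, some of these circuits form a connected set which comes within $18\ep$ of both $P(0)$ and $P(1)$. Its image under $\phi$ has $\sD_{\wt g}$-diameter at most $CL_g(P)$. Letting $\ep\to0$ and using lower semicontinuity, we get $\sD_{\wt g}(\phi(P(0)),\phi(P(1)))\le CL_g(P)$. Now apply this to the subpaths of $P$.
\end{proof}

\subsection{Equality of lengths}\label{sec-equal}

\begin{proof}[Proof of Proposition~\ref{prop-consistent}]
By Lemma~\ref{lem-bilip} and symmetry, $L_g(P)$ and $L_{\wt g}(\phi\circ P)$ are both finite or both infinite. It suffices to prove $L_{\wt g}(\phi\circ P)\le L_g^f(P)$ for all paths of finite length. Indeed, this inequality and its symmetric counterpart, applied to subpaths, identify the two length measures.

\step{Step 1: differentiation.} Parameterize $P$ by $\sD_g$-length. By Lemma~\ref{lem-bilip}, $\wt P=\phi\circ P$ is Lipschitz for $\sD_{\wt g}$. Kirchheim's metric differentiation theorem~\cite[Theorem 2]{kirchheim}, applied to these two Lipschitz curves, gives for a.e.\ $t$ a number $\theta(t)$ such that, as $s,s'\to0$,
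\begin{equation}\label{eqn-diff}
\begin{aligned}
\sD_g(P(t+s),P(t+s'))&=|s-s'|+o(|s|+|s'|),\\
\sD_{\wt g}(\wt P(t+s),\wt P(t+s'))&=\theta(t)|s-s'|+o(|s|+|s'|).
\end{aligned}
\end{equation}
The length of a Lipschitz curve is the integral of its metric derivative, so $L_{\wt g}(\wt P)=\int\theta$. Fix an interior time $t$ at which~\eqref{eqn-diff} holds, and put $x=P(t)$. We must show that $\theta(t)\le e^{\xi f(x)}$.

\step{Step 2: rescaling.} Apply Lemma~\ref{lem-blowup} at $x$. Write $\fc_n=\fc_g(T_n)$ and $\wt\fc_n=\fc_{\wt g}(\wt T_n)$, and let $P_n(s)=T_n^{-1}(P(t+\fc_ns))$. Then $P_n(0)\to0$. By (S1) there are circuits $\sigma_n$ around $T_n\A_{4,5}$ with $L_g(\sigma_n)\le C\fc_n$. Let $t+\fc_ns_n^-$ be the last time before $t$, and $t+\fc_ns_n^+$ the first time after $t$, at which $P$ lies on $\sigma_n$. Since $P$ is not constant on any interval, these times exist for large $n$ and tend to $t$. The first line of~\eqref{eqn-diff} gives $(1-o(1))(s_n^+-s_n^-)\le C$. So $s_n^+$ is bounded.

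Let $\beta_n\in(0,s_n^+)$ be the first positive time at which $|P_n|=3$, and let $\alpha_n$ be the last time before $\beta_n$ at which $|P_n|=2$. Along a subsequence,
\[
P_n(\alpha_n)\to u,\qquad P_n(\beta_n)\to v,\qquad\beta_n-\alpha_n\to\ell .
\]
Here $|u|=2$, $|v|=3$ and $0<\fm(\across\A_{2,3})\le\ell<\infty$.

\step{Step 3: short circuits at the endpoints.} Fix $\ep>0$. By (S3), $u$ lies in infinitely many squares $S$ which are good for $\fm$ and satisfy $T_S\A\subset B_{1/4}(u)$. The annuli $T_S\A_{2,3}$ are disjoint, and $P_n|_{[\alpha_n,\beta_n]}$ crosses any given finite collection of them when $n$ is large. Hence $\sum_S\fm(\across T_S\A_{2,3})\le\ell$. So one of the annuli $T_S\A_{4,5}$, which we call $\mcl A_u$, has $\fm(\around\mcl A_u)<\ep$. Choose $\mcl A_v\subset B_{1/4}(v)$ in the same way. Let $B_u$ and $B_v$ be closed rational discs in the holes of these annuli, containing $u$ and $v$ in their interiors. The paths $P_n|_{[\alpha_n,\beta_n]}$ show that $\fm(B_u,B_v)\le\ell$.

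\step{Step 4: transfer to $\wt g$.} We now use that $\fm$ is also the limit of $\fm_{\wt g}(\wt T_n)$. For large $n$ there are circuits $\tau_u$ and $\tau_v$ around $\wt T_n\mcl A_u$ and $\wt T_n\mcl A_v$ of $L_{\wt g}$-length at most $\ep\wt\fc_n$. There is also a path from $\wt T_nB_u$ to $\wt T_nB_v$ of length at most $(\ell+\ep)\wt\fc_n$. This path meets both circuits, so $\tau_u\cup\tau_v$ has $\sD_{\wt g}$-diameter at most $(\ell+3\ep)\wt\fc_n$.

We have $\wt P(t+\fc_ns)=\wt T_n\chi_nP_n(s)$, and $\chi_n$ tends to the identity. For large $n$, this path is therefore outside $\tau_u$ at $s=0$ and inside $\tau_u$ at $s=\alpha_n$. It is inside $\tau_v$ at $s=\beta_n$ and outside $\tau_v$ at $s=s_n^+$. So it hits $\tau_u$ at some $s\in(0,\alpha_n)$ and $\tau_v$ at some $s'\in(\beta_n,s_n^+)$. Since $s_n^+$ is bounded and $\fc_ns_n^+\to0$, the second line of~\eqref{eqn-diff} gives
\[
\theta(t)(\beta_n-\alpha_n)\le(\ell+3\ep)\,\wt\fc_n/\fc_n+o(1).
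\]
Letting $n\to\infty$ and then $\ep\to0$ yields $\theta(t)\le e^{\xi f(x)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-rigid}}\label{sec-rigid}

The main work is the following converse to Proposition~\ref{prop-consistent}.

\begin{prop}\label{prop-converse}
Let $g,\wt g$ be typical, let $\phi:V\to\wt V$ be a homeomorphism between open sets, and let $f$ be continuous on $V$. Suppose that $L_{\wt g}(\phi\circ P)=L_g^f(P)$ for every path $P$ in $V$. Then $\phi$ is a coordinate change and $\phi^*\wt g=g+f$ on $V$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}, assuming Proposition~\ref{prop-converse}]
\ \par
\step{Step 1: homeomorphisms.} Let $\phi$ be a homeomorphism between open subsets of $U$ and $\wt U$ such that $L_{\wt h}(\phi\circ P)=L_h(P)$ for all paths. Take charts $h=\phi_1^*g+f_1$ and $\wt h=\phi_2^*\wt g+f_2$ near a point and its image. Proposition~\ref{prop-converse} applies to $\phi_2\circ\phi\circ\phi_1^{-1}$ with $f=(f_1-f_2\circ\phi)\circ\phi_1^{-1}$. It shows that $\phi$ is a coordinate change and $\phi^*\wt h=h$. Together with~\eqref{eqn-coord}, this proves (a).

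\step{Step 2: an isometry preserves insides of circuits.} Let $\iota:X_h\to X_{\wt h}$ be a bijective isometry. Recall that $D_{\wt h}$-convergence implies Euclidean convergence. So $\iota$ maps non-constant paths of finite length to paths of the same length, and circuits of finite length to circuits. The same holds for $\iota^{-1}$. Suppose $\sigma$ is a circuit of finite length whose inside lies in $U$. Then $U\setminus\sigma$ has two components. By Lemma~\ref{lem-circuits}(iii), two points of $X_h\setminus\sigma$ lie in the same component if and only if they are joined by a path of finite length which avoids $\sigma$. Hence, if the inside of $\iota(\sigma)$ lies in $\wt U$, then $\iota$ maps the two sides of $\sigma$ to the two sides of $\iota(\sigma)$, in some order.

Fix distinct $x,y\in X_h$, and take a circuit $\sigma$ surrounding $x$ as in Lemma~\ref{lem-circuits}(ii). If $\ep$ is small, then $\iota(\sigma)$ lies in a small Euclidean disc about $\iota(x)$. Thus the insides $\Omega$ of $\sigma$ and $\wt\Omega$ of $\iota(\sigma)$ lie in $U$ and $\wt U$, and $y$ and $\iota(y)$ are outside the respective circuits. It follows that $\iota(X_h\cap\Omega)=X_{\wt h}\cap\wt\Omega$. For the same reason, $\iota$ maps inside to inside for every circuit of finite length in $\Omega$.

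\step{Step 3: extension.} Given $z\in\Omega$, choose disjoint nested circuits of finite length in $\Omega$ which shrink to $z$. Let $\Omega_n$ be their insides and $\wt\Omega_n$ the insides of their images. By Step 2, the closure of $\wt\Omega_{n+1}$ lies in $\wt\Omega_n$. So $\bigcap_n\wt\Omega_n$ is a continuum, and it contains at most one point of $X_{\wt h}$. By Lemma~\ref{lem-circuits}(i), a continuum in $\wt U$ with more than one point meets infinitely many disjoint circuits of finite length. The intersection is therefore a single point, which we call $\phi(z)$. It does not depend on the choice of circuits, and it equals $\iota(z)$ if $z\in X_h$. The map $\phi$ is continuous because $\phi(\Omega_n)\subset\wt\Omega_n$.

The same construction extends $\iota^{-1}$ continuously to $\wt\Omega$. Since $X_h$ and $X_{\wt h}$ are dense, the two extensions are mutually inverse, and the extensions for different $x$ agree on overlaps. We obtain a homeomorphism $\phi:V\to\wt V$ between open sets containing $X_h$ and $X_{\wt h}$. The set $V$ is connected, since $X_h$ is connected and dense. Non-constant paths of finite length consist of non-singular points, so $\phi$ preserves all lengths. Now (b) follows from Step 1.
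\end{proof}

For the rest of the section we work in the setting of Proposition~\ref{prop-converse}. The statement is local, so we may assume that $V$ is a disc and that, for some $c>0$,
\begin{equation}\label{eqn-two}
cL_g(P)\le L_{\wt g}(\phi\circ P)\le2cL_g(P)\qquad\text{for all paths $P$ in $V$.}
\end{equation}

\subsection{The map is quasiconformal}

We use the following criterion of Ntalampekos~\cite{ntalampekos}, which extends a theorem of Heinonen and Koskela~\cite{hk}. Say that a bounded open set has eccentricity at most $\kappa$ if it contains a disc $B_r(z)$ and is contained in $B_{\kappa r}(z)$. Let $\phi$ be an orientation-preserving homeomorphism between planar open sets. Suppose there is $\kappa$ such that every point lies in open sets $\Omega$ of arbitrarily small diameter for which $\Omega$ and $\phi(\Omega)$ both have eccentricity at most $\kappa$. Then $\phi$ is quasiconformal.

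\begin{lem}\label{lem-qc}
One of $\phi$ and $\ol\phi$ is quasiconformal.
\end{lem}
\begin{proof}
\ \par
\step{Step 1: setup.} Choose constants in the following order:
\[
b=2A_0^2+1,\qquad\ep=\frac1{30b},\qquad M=M(\ep),\qquad\eta\in\{\tfrac13,\tfrac14,\dots\}\text{ with }7\eta Mb\le\frac1{10},
\]
\[
A_1=A(\eta),\qquad N=\lceil2A_0A_1\rceil+2,\qquad\kappa=2\cdot8^{100N}.
\]
Fix $x\in V$ and put $\wt x=\phi(x)$. Call a circuit surrounding $x$ \emph{round} if it lies in $\A_{r,\kappa r}(x)$ for some $r$, and similarly for $\wt x$. By the criterion above, it suffices to find arbitrarily small circuits $\sigma$ surrounding $x$ such that $\sigma$ and $\phi(\sigma)$ are both round. Suppose there are none.

If $\phi$ maps $\ol{B_r(x)}$ into $B_r(\wt x)$, then $\phi^{-1}$ does not map $\ol{B_r(\wt x)}$ into $B_r(x)$. Both~\eqref{eqn-two} and our supposition are symmetric in $\phi$ and $\phi^{-1}$. So we may assume that, for infinitely many $n$,
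\begin{equation}\label{eqn-expand}
\phi\big(\ol{B_{8^{-n}}(x)}\big)\not\subset B_{8^{-n}}(\wt x).
\end{equation}

Let $k_1<k_2<\cdots$ be the generations $k\ge k_0$ for which $S_k(x)$ is $A_0$-good for $g$. Let $\sigma_i$ be the corresponding circuits and $\wt\sigma_i=\phi(\sigma_i)$. By~\eqref{eqn-inclusions} the $\sigma_i$ are nested and round. Taking $k_0$ large, we may assume that none of the $\wt\sigma_i$ is round. By Lemma~\ref{lem-good}, $k_i\le3i$ for large $i$. A path from $\sigma_i$ to $\sigma_{i+1}$ crosses $T_S\A_{2,3}$, where $S=S_{k_i}(x)$. So~\eqref{eqn-good} and~\eqref{eqn-two} show that
\begin{equation}\label{eqn-collar}
\text{every path in $\wt V$ from $\wt\sigma_i$ to $\wt\sigma_{i+1}$ has $L_{\wt g}$-length at least }L_{\wt g}(\wt\sigma_i)/(2A_0).
\end{equation}

\step{Step 2: a good circuit meets few of the $\wt\sigma_i$.} Let $S$ be $A$-good for $\wt g$, with $T_SB_8(0)\subset\wt V$, and let $\tau$ be its circuit. We claim that
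\begin{equation}\label{eqn-few}
\#\{i:\wt\sigma_i\cap\tau\ne\emptyset,\ \wt\sigma_i\not\subset T_S\A_{2,7}\}\le2A_0A+1 .
\end{equation}
Let $i_1<\dots<i_m$ belong to this set. Each $\wt\sigma_{i_j}$ crosses $T_S\A_{2,3}$ or $T_S\A_{6,7}$, so its length is at least $L_{\wt g}(\tau)/A$. An arc of $\tau$ from $\wt\sigma_{i_1}$ to $\wt\sigma_{i_m}$ contains non-overlapping subarcs from $\wt\sigma_{i_j}$ to $\wt\sigma_{i_j+1}$, for $j<m$. By~\eqref{eqn-collar}, $L_{\wt g}(\tau)\ge(m-1)L_{\wt g}(\tau)/(2A_0A)$. This proves~\eqref{eqn-few}.

\step{Step 3: most of the $\wt\sigma_i$ avoid the good circuits surrounding $\wt x$.} Call $m$ a \emph{good generation} if $S_m(\wt x)$ is $A_1$-good for $\wt g$, and let $\tau_m$ be the corresponding circuit. We only consider $m$ large enough that $B_{9\cdot8^{-m}}(\wt x)\subset\wt V$. Call $i>N$ \emph{tame} if $k_{i+N}-k_{i-N}\le100N$. Since
\[
\sum_{N<i\le I}(k_{i+N}-k_{i-N})\le2Nk_{I+N}\le6N(I+N)
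\]
for large $I$, at most $0.06I+O(1)$ of the indices $i\le I$ are not tame.

Suppose that $i$ is large and tame and that $\wt\sigma_i$ meets some $\tau_m$. No $\wt\sigma_{i'}$ lies in $T_{S_m(\wt x)}\A_{2,7}$, since by~\eqref{eqn-inclusions} it would then be round. By~\eqref{eqn-few}, $\tau_m$ meets fewer than $N$ of the circuits $\wt\sigma_{i'}$. These circuits are nested, so $\tau_m$ lies between $\wt\sigma_{i-N}$ and $\wt\sigma_{i+N}$. Hence $\phi^{-1}(\tau_m)$ lies between $\sigma_{i-N}$ and $\sigma_{i+N}$, and it is round by~\eqref{eqn-inclusions} and tameness. As $\tau_m$ is round too, this contradicts our supposition.

Thus, for each large tame $i$, the circuit $\wt\sigma_i$ lies between $\tau_m$ and $\tau_{m'}$ for two consecutive good generations $m<m'$. In particular
\begin{equation}\label{eqn-trapped}
\wt\sigma_i\subset\A_{3\cdot8^{-m'},\,6\cdot8^{-m}}(\wt x)\subset\bigcup_{\ell=m}^{m'}\Sigma_\ell(\wt x).
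\end{equation}
Since $\wt\sigma_i$ is not round, $m'\ge m+2$. So each $\ell\in[m,m']$ is within distance one of a generation which is not good.

\step{Step 4: there is not enough room for them.} Let $n$ be large and satisfy~\eqref{eqn-expand}. Let $\mcl L$ be the set of $\ell\in[1,2n]$ which are within distance one of a generation $k\ge1$ that is not good. By Lemma~\ref{lem-good}, $\#\mcl L\le7\eta n$, and there is a good generation in $(n,2n]$.

There are at least $n/4$ tame indices $i\le n/3$ which are large enough for Step 3 and have $k_i\le n$. For such an $i$, the circuit $\sigma_i$ surrounds $\ol{B_{8^{-n}}(x)}$. By~\eqref{eqn-expand}, we then have $m\le n$ in~\eqref{eqn-trapped}, and hence $m'\le2n$. So all of these circuits $\wt\sigma_i$ lie in $\bigcup_{\ell\in\mcl L}\Sigma_\ell(\wt x)$.

Define $\mcl S_\ell$ and $Z_\ell$ using $\wt g$. By averaging over the direction, and by Lemma~\ref{lem-rays}, there is a ray from $\wt x$ which meets at most
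\[
\sum_{\ell\in\mcl L}Z_\ell(\wt x)\le M\#\mcl L+\sum_{\ell=1}^{2n}(Z_\ell(\wt x)-M)_+\le(7\eta M+3\ep)n
\]
squares of $\bigcup_{\ell\in\mcl L}\mcl S_\ell(\wt x)$. Each of our circuits $\wt\sigma_i$ meets the ray, and so meets one of these squares $S$. The disc $T_SB_8(0)$ lies in $\wt V$ because $i$ is large, and it does not contain $\wt x$. Since $\wt\sigma_i$ surrounds $\wt x$, it leaves this disc, and on the way it meets the circuit of $S$. By~\eqref{eqn-few} with $A=A_0$, each square accounts for at most $b$ indices $i$. Therefore $n/4\le b(7\eta M+3\ep)n\le n/5$, a contradiction.
\end{proof}

\subsection{The map is conformal}

\begin{lem}\label{lem-conformal}
The map $\phi$ is conformal or anticonformal.
\end{lem}
\begin{proof}
A quasiconformal map belongs to $W^{1,2}_{\mathrm{loc}}$, is differentiable with invertible derivative a.e., and has an inverse which preserves null sets~\cite[Chapter 3]{aim}. So for a.e.\ $x$, the derivative $\Lambda=d\phi(x)$ exists and is invertible, and Lemma~\ref{lem-ergodic}(i) holds both for $g$ at $x$ and for $\wt g$ at $\phi(x)$. By Weyl's lemma, it suffices to show that $\Lambda$ is a similarity at each such point.

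Suppose not, and let $\lambda>1$ be a rational number smaller than the ratio of the singular values of $\Lambda$. Fix a rational $a>0$. Let $R$ be a rectangle of aspect $a$ whose ends are perpendicular to the direction which $\Lambda$ stretches most. Then $\Lambda R$ is a rectangle of aspect greater than $\lambda a$. So there is a rectangle $\wt R$ of aspect $\lambda a$, with the same center and axes as $\Lambda R$, which is strictly shorter and strictly wider. For every homeomorphism $\chi$ which is uniformly close to $\Lambda$ on a large disc, the following hold.
\begin{itemize}
\item The image under $\chi$ of a path in $R$ joining its ends contains a path in $\wt R$ joining its ends.
\item The preimage of a path in $\wt R$ joining its other two sides contains a path in $R$ joining its other two sides.
\end{itemize}
These properties persist under small perturbations of the rectangles. So we may take $R$ and $\wt R$ to be rational, with the same aspects as before.

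As $r\to0$, the maps $r^{-1}(\phi(x+r\,\cdot)-\phi(x))$ converge locally uniformly to $\Lambda$. Near $x$, the map $\phi$ multiplies lengths by $e^{\xi f(x)}+o(1)$. Therefore
\[
\rho_g(x+8^{-k}R)\ge(1-o(1))\,\rho_{\wt g}(\phi(x)+8^{-k}\wt R)\qquad\text{as }k\to\infty .
\]
Comparing densities gives $G(a,t)\ge G(\lambda a,t')$ for all rational $t'>t>0$, and letting $t'\downarrow t$ gives $G(a,t)\ge G(\lambda a,t)$. This holds for every rational $a$. By iteration and~\eqref{eqn-G}, $G(1,t)\ge\lim_jG(\lambda^j,t)=1$ for all rational $t$. This is impossible, since for the GFF the ratio $\rho(R)$ is a.s.\ finite.
\end{proof}

\subsection{The fields agree}\label{sec-fields}

\begin{proof}[Proof of Proposition~\ref{prop-converse}]
By Lemma~\ref{lem-conformal} we can define the distribution $u=\phi^*\wt g-g-f$ on $V$. We must show that $u=0$.

\step{Step 1: $u$ is a function.} Fix a closed disc $K\subset V$. For $x\in K$ and small $r$, put
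\[
T(w)=x+rw,\qquad\wt T(w)=\phi(x)+|\phi'(x)|rw,\qquad Y=Y_g(x,r),\qquad\wt Y=Y_{\wt g}(\phi(x),|\phi'(x)|r).
\]
The map $\chi=\wt T^{-1}\circ\phi\circ T$ is close to a rotation or reflection in $C^2(\ol{B_9(0)})$, uniformly in $x\in K$. By~\eqref{eqn-two},
\[
(2c)^{-1}\across_{\wt g}(\wt T\A_{4,5})\le\across_g(T\A_{3,6})\le c^{-1}\across_{\wt g}(\wt T\A_{2,7}).
\]
Hence $|\log(\fc_{\wt g}(\wt T)/\fc_g(T))|\le C+Y+\wt Y$. The mollification $u_r(x):=(u\circ T,\psi)$ satisfies
\[
u_r(x)=\xi^{-1}\log\big(\fc_{\wt g}(\wt T)/\fc_g(T)\big)+(\wt g^{\wt T}\circ\chi,\psi)+O(1),
\]
and the middle term is $O(\wt Y)$. Thus $u_r(x)^2\le C(1+Y^2+\wt Y^2)$.

Put $r=e^{-s}$ and integrate over $x\in K$ and $s\in[s_0,n]$, for a large fixed $s_0$. Apply Lemma~\ref{lem-ergodic}(ii) to $g$, and to $\wt g$ after the change of variables $(x,s)\mapsto(\phi(x),s-\log|\phi'(x)|)$. The integral is $O(n)$, so $\liminf_{r\to0}\int_Ku_r^2<\infty$. Since $u_r\to u$ as distributions, $u$ is square integrable on the interior of $K$. So $u\in L^2_{\mathrm{loc}}(V)$.

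\step{Step 2: $u$ vanishes at its Lebesgue points.} Let $x$ be a Lebesgue point of $u$, and apply Lemma~\ref{lem-blowup} with $f+u$ in place of $f$. Then $\fc_{\wt g}(\wt T_n)/\fc_g(T_n)\to e^{\xi(f(x)+u(x))}$. On the other hand, $\phi$ multiplies lengths near $x$ by $e^{\xi f(x)}+o(1)$, and $\chi_n$ tends to the identity. So, for small rational $\delta>0$,
\[
\across_{\wt g}(\wt T_n\A_{2+\delta,3-\delta})\le(e^{\xi f(x)}+o(1))\across_g(T_n\A_{2,3}).
\]
Dividing by $\fc_g(T_n)$ and passing to the limit gives
\[
e^{\xi u(x)}\fm(\across\A_{2+\delta,3-\delta})\le\fm(\across\A_{2,3}).
\]
By (S1) and (S2), $u(x)\le0$. Exchanging the two annuli and reversing the comparison gives $u(x)\ge0$. Hence $u=0$.
\end{proof}

\end{document}
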